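\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{On Asymptotic Packing of Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete geometric graph on $n$ vertices has enough edges for $\lfloor n/2\rfloor$ edge-disjoint plane spanning trees. It was long conjectured that this many can always be found. The known counterexamples miss the bound by a single tree. We show that the conjecture fails even asymptotically: for all large $n$, some complete geometric graph on $n$ vertices has at most $(1/2-10^{-6})n$ edge-disjoint plane spanning trees. So every packing of it by such trees leaves a positive fraction of the edges uncovered. We also prove a conjecture of Cranston, Nie, Verstra\"ete, and Wesolek on packing a fixed plane path into convex complete graphs. A convex-packable path with $k$ edges can have $2\sqrt k-O(1)$ extremal edges, and the fewest extremal edges in a nonpackable one is $\Theta(\sqrt k)$.
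\end{abstract}

\section{Introduction}

A \emph{geometric graph} has as vertices finitely many points of the plane, no three collinear, and as edges straight segments between them. It is \emph{plane} if its edges are pairwise noncrossing. We write $K(P)$ for the complete geometric graph on a point set $P$. A \emph{packing} of $K(P)$ is a family of edge-disjoint subgraphs. Following Cranston, Nie, Verstra\"ete, and Wesolek~\cite{CNVW}, we ask which kinds of plane subgraphs can be packed \emph{asymptotically}, that is, so that only $o(|P|^2)$ edges remain uncovered. We answer this question for spanning trees, and then turn to paths of fixed size.

\subsection{Plane Spanning Trees}

Let $\tau(P)$ be the largest number of edge-disjoint plane spanning trees in $K(P)$, and let $\tau(n)$ be its minimum over all $n$-point sets. Counting edges gives $\tau(P)\le |P|/2$. When $|P|$ is even, equality holds for points in convex position~\cite{BK}. Bose, Hurtado, Rivera-Campo, and Wood~\cite{BHRW} asked whether it holds for all sets of even size. Aichholzer et al.~\cite{AHK} proved that $\tau(n)=\Omega(\sqrt n)$. Biniaz and Garc\'ia~\cite{BG} proved that $\tau(n)\ge\lfloor n/3\rfloor$, which is still the best lower bound. (The recent work on linear crossing families~\cite{Geh,OS} gives partitions into $(1-\varepsilon)n$ plane trees, but these trees need not be spanning.)

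Obenaus and Orthaber~\cite{OO} answered the question of Bose et al.\ negatively; see also~\cite{AOO}. They used the \emph{bumpy wheels} of Schnider~\cite{Sch}, in which tight groups of points in convex position surround one central point. A bumpy wheel still contains $n/2-1$ edge-disjoint plane spanning trees, and to our knowledge no smaller upper bound on $\tau(n)$ was known. This left open whether $\tau(n)=(1/2-o(1))n$, or equivalently whether plane spanning trees pack asymptotically into every complete geometric graph. Our main result is that they do not.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, we have $\tau(n)\le(1/2-10^{-6})n$.
\end{thm}

Our examples are bumpy wheels with many central points. The set $B(m,z)$, defined in Section~\ref{sec:wheel}, has three outer groups of $m$ points and a central cluster of $z$ points. By the edge count, the cluster should supply $z/2$ additional trees. We show that it supplies only $o(z)$ when $z$ is large and $z=o(m)$.

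\begin{thm}\label{thm:wheel}
If $m$ is even and $3\le z\le m/100$, then
$$
\frac{3m}2\le\tau(B(m,z))\le\frac{3m}2+57z\sqrt{z/m}+5.
$$
\end{thm}

The negative results in~\cite{CNVW} come from averaging edge lengths. No averaging of edge weights can prove Theorem~\ref{thm:main} on its own, because the $n$ spanning stars, each taken with weight $1/2$, form a perfect fractional packing of every $K(P)$. We therefore combine two length counts with an argument that uses integrality.

View the edges between the cluster and one outer group as the cells of a grid, with a row for each central point and a column for each outer point. A plane graph occupies a monotone chain of cells. Counting short edges shows that additional trees can only come from chains that meet more than half of the columns. Counting long edges shows that nearly $m/2$ of the trees have chains that meet nearly every row. Chains of these two kinds must cross, and each crossing costs a cell.

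\subsection{Plane Paths}

A \emph{convex geometric graph} (CGG) is a geometric graph with vertices in convex position, and $\K_n$ denotes the complete CGG of order $n$. A CGG $G$ is \emph{convex-packable} if copies of $G$ that respect its cyclic order pack asymptotically into $\K_n$. An edge of $G$ is \emph{extremal} if its ends are consecutive in the cyclic order. Nie, Surya, and Zeng~\cite{NSZ} proved that $G$ is convex-packable when its vertices can be split into four independent intervals.

Among plane paths with $k$ edges, let $f(k)$ be the most extremal edges in a convex-packable path, and let $g(k)$ be the fewest in a path that is not convex-packable. Cranston et al.~\cite{CNVW} showed that $(1+o(1))\sqrt{2k}\le f(k)\le2\sqrt k$ and conjectured that $f(k)=(2-o(1))\sqrt k$. They also asked for a lower bound on $g(k)$ that tends to infinity. We prove their conjecture and determine the order of $g$.

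\begin{thm}\label{thm:paths}
For all $k\ge8$,
$$
2\sqrt k-3\le f(k)\le2\sqrt k
\qquad\text{and}\qquad
\sqrt{k/2}-1\le g(k)\le\sqrt{2k}+3.
$$
\end{thm}

Section~\ref{sec:wheel} defines $B(m,z)$ and carries out the two length counts. Section~\ref{sec:proofs} contains the grid argument and the proofs of Theorems~\ref{thm:main} and~\ref{thm:wheel}. Section~\ref{sec:paths}, which is independent of these, proves Theorem~\ref{thm:paths}. Section~\ref{sec:conclude} lists open problems. Throughout, $x_+=\max\{x,0\}$.

\section{Bumpy Wheels with Many Centers}\label{sec:wheel}

Fix an even integer $m$ and an integer $z$ with $3\le z\le m/100$. Inscribe an equilateral triangle in a circle, and place $m$ points on a short arc of the circle around each of its vertices. Call these sets the \emph{groups} $X_0,X_1,X_2$, with indices modulo $3$, and call their points \emph{outer}. Near the center, place a set $Z$ of $z$ points on a short, nearly straight convex arc that does not point toward any group. If all four arcs are short enough and the points are generic, then no three points are collinear and the following hold.
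\begin{itemize}
\item[(B1)] Every triangle with a vertex in each group contains $Z$ in its interior.
\item[(B2)] For each $i$, no line through two points of $Z$ meets the convex hull of $X_i$, and no line through two points of $X_i$ meets the convex hull of $Z$.
\end{itemize}
We let $B(m,z)=X_0\cup X_1\cup X_2\cup Z$. An edge is \emph{outer} if both its ends are outer, and \emph{radial} if exactly one is.

The outer points divide the circle into $3m$ \emph{steps}. The \emph{length} of an arc between two outer points is its number of steps. An outer edge cuts the disk into two parts, and by (B1) one of them contains all of $Z$. The arc bounding the other part is the \emph{pocket} of the edge, and the length of this arc is the \emph{span} of the edge. (These notions, in other words, also underlie~\cite{OO}.) By (B1), the pockets are exactly the arcs that meet at most two groups. This gives two counts.
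\begin{itemize}
\item For $1\le s\le m$, exactly $3m$ outer edges have span $s$.
\item For $1\le s<m$, exactly $m-s$ edges between two given groups have span $m+s$.
\end{itemize}

Let $T$ be a plane spanning tree of $K(B(m,z))$. An outer vertex is \emph{exposed} in $T$ if it is not interior to the pocket of any edge of $T$. The exposed vertices divide the circle into arcs, which we call \emph{gaps}. The pocket of each outer edge of $T$ lies within one gap. Let $w_i(T)$ be the number of vertices of $X_i$ that have a neighbor in $Z$ in the tree $T$, and let $w(T)=w_0(T)+w_1(T)+w_2(T)$.

\begin{lem}\label{lem:gaps}
Let $T$ be a plane spanning tree whose gaps have lengths $p_1,p_2,\dots$.
\begin{itemize}
\item[(a)] The outer end of each radial edge of $T$ is exposed. Each group contains an exposed vertex, so each gap meets at most two groups.
\item[(b)] For each integer $\ell\ge1$, at most $\sum_j(p_j-\ell)_+$ outer edges of $T$ have span greater than $\ell$.
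\item[(c)] $T$ has at least $3m-1-w(T)$ outer edges.
\end{itemize}
\end{lem}

\begin{proof}
Two outer edges of $T$ do not cross, and both cut their pockets off from $Z$. So their pockets are nested or share no step. In particular, the ends of a maximal pocket are exposed.

(a) A segment from $Z$ to an interior vertex of a pocket crosses the edge defining that pocket. This proves the first statement. Now suppose that $X_i$ has no exposed vertex, and take a maximal pocket with a vertex of $X_i$ in its interior. Its ends lie outside $X_i$, so it meets all three groups. This is impossible.

(b) Consider a gap of length $p$ that contains an edge of span greater than $\ell$. Choose such an edge with a minimal pocket. This pocket has at least $\ell$ interior vertices, and none of them is an end of an edge of $T$ of span greater than $\ell$. So the edges of span greater than $\ell$ in this gap form a forest on at most $p+1-\ell$ vertices.

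(c) Root $T$ at an outer vertex. Each other outer vertex is joined to its parent by an outer edge, unless it has a neighbor in $Z$.
\end{proof}

\subsection{Counting Short Edges}

There are exactly $3m^2/2$ edges of span at most $m/2$. The next lemma shows that a tree needs about $m$ of them, unless it joins $Z$ to more than half of some group.

\begin{lem}\label{lem:short}
The number of outer edges of span at most $m/2$ in a plane spanning tree $T$ is at least
$$
m-3-\sum_{i=0}^2\bigl(w_i(T)-m/2\bigr)_+ .
$$
\end{lem}

\begin{proof}
Let $h=m/2$, and let $S=\sum_j\min\{p_j,h\}$, summed over the gaps of $T$. The gap lengths add up to $3m$. So by Lemma~\ref{lem:gaps}(b) and (c), the number of edges to be counted is at least
$$
(3m-1-w(T))-(3m-S)=S-1-w(T).
$$
Hence it suffices to prove
\begin{equation}\label{eq:S}
S\ge m-2+\sum_i\min\{w_i(T),h\}.
\end{equation}

In each group, mark $h$ exposed vertices, or all of them if there are fewer. Say that $e_i$ vertices of $X_i$ are marked, and let $e=e_0+e_1+e_2$. By Lemma~\ref{lem:gaps}(a), we have $1\le e_i\le h$ and $e_i\ge\min\{w_i(T),h\}$. The marked vertices divide the circle into $e$ arcs, each of which is a union of gaps. Define $S'$ like $S$, but using these arcs. Since $p\mapsto\min\{p,h\}$ is subadditive, $S\ge S'$. We show that $S'\ge m-2+e$, which gives~\eqref{eq:S}.

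If at least two arcs have length at least $h$, then $S'\ge2h+(e-2)$. If no arc does, then $S'=3m\ge m+e$. So suppose that exactly one arc has length at least $h$, and call this length $p$. Each group has a marked vertex, so this arc misses some group, say $X_0$. The complementary closed arc contains all of $X_0$ and all marked vertices. Thus
$$
3m-p\ge m+e_1+e_2-1\ge h+e-1,
$$
and $S'=h+(3m-p)\ge m+e-1$.
\end{proof}

\subsection{Counting Long Edges}

Call an outer edge \emph{long} if its span exceeds $m$. A large packing must use nearly all long edges. This forces most of its trees to see $Z$ through a narrow window in one group, and it forces the three groups to play this role about equally often. (For partitions of wheels with one center, such windows are the ``special wedges'' of~\cite{OO}.) Put
$$
R=\sqrt{mz},\qquad\text{so that}\qquad R\ge30\quad\text{and}\quad 10z\le R\le m/10.
$$

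\begin{lem}\label{lem:long}
Let $\T$ be a family of at least $3m/2$ edge-disjoint plane spanning trees of $K(B(m,z))$. For each $i$, there is a subfamily $\V\subseteq\T$ with $m/2-7R\le|\V|\le m/2$ such that
\begin{itemize}
\item[(i)] $w_i(T)\le m/2$ for all $T\in\V$, and
\item[(ii)] each point of $Z$ has a neighbor in $X_i$ in all but at most $5R$ trees of $\V$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t=|\T|$, so $3m/2\le t\le(3m+z)/2$. Let $L=\lceil\sqrt5R\rceil$, and note that $L+1\le m/2$.

There are $3mz$ radial edges, so $\sum_{T\in\T}w(T)\le3mz$. By Lemma~\ref{lem:gaps}(c), the trees use at least $t(3m-1)-3mz\ge\binom{3m}2-3mz$ outer edges. Hence
\begin{equation}\label{eq:unused}
\text{at most $3mz$ outer edges are unused.}
\end{equation}

Let $\sigma(T)$ be $m$ minus the number of long edges of $T$. Every gap has length less than $2m$, and at most two gaps have length greater than $m$. So Lemma~\ref{lem:gaps}(b) with $\ell=m$ gives $\sigma(T)\ge0$. There are $3m(m-1)/2$ long edges in total. By~\eqref{eq:unused} and $z\ge3$,
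$$
\sum_{T\in\T}\sigma(T)\le tm-\frac{3m(m-1)}2+3mz\le\frac{mz}2+\frac{3m}2+3mz\le4mz.
$$
Thus at most $4mz/L$ trees have $\sigma(T)>L$.

Now fix two groups. Between them there are $L\bigl(m-(L+1)/2\bigr)$ edges with span in $\{m+1,\dots,m+L\}$. Any two of these edges have pockets that share a step. So those in a single tree have nested pockets and distinct spans, and each tree contains at most $L$ of them. By~\eqref{eq:unused}, at least $m-(L+1)/2-3mz/L$ trees have a long edge between the two groups.

Call a tree \emph{narrow} if it has a long edge between $X_i$ and $X_{i+1}$, has a long edge between $X_i$ and $X_{i-1}$, and satisfies $\sigma(T)\le L$. By inclusion--exclusion, the number of narrow trees is at least
$$
2\Bigl(m-\frac{L+1}2-\frac{3mz}L\Bigr)-t-\frac{4mz}L
\ \ge\ \frac m2-\Bigl(\frac z2+L+1+\frac{10mz}L\Bigr)
\ \ge\ \frac m2-7R.
$$
For the last inequality we used $z/2\le0.05R$, $L+1\le2.24R+2$, $10mz/L\le4.48R$, and $R\ge30$. Let $\V$ consist of $m/2$ narrow trees, or of all of them if there are fewer.

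Consider a narrow tree $T$. By Lemma~\ref{lem:gaps}(a), the two long edges in the definition lie in different gaps, say of lengths $p,p'>m$. All other gaps are shorter than $m$. So Lemma~\ref{lem:gaps}(b) shows that $T$ has at most $p+p'-2m$ long edges, and hence
$$
3m-p-p'\le\sigma(T)\le L.
$$
Removing the interiors of these two gaps from the circle leaves two closed arcs, each of length at most $L$. They contain all exposed vertices. One of these arcs meets only $X_i$, so $w_i(T)\le L+1\le m/2$. This proves (i).

The other arc contains the step that joins $X_{i+1}$ to $X_{i-1}$. So its vertices lie in the set $Y$ consisting of the $L$ vertices of $X_{i+1}$ and the $L$ vertices of $X_{i-1}$ nearest to that step. The set $Y$ does not depend on $T$. If a point of $Z$ has no neighbor in $X_i$ in a narrow tree, then it has a neighbor in $Z\cup Y$ in that tree. The trees are edge-disjoint, so for a given point this happens at most $z+2L\le5R$ times. This proves (ii).
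\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:wheel}}\label{sec:proofs}

Consider a grid with rows $1,\dots,z$ and columns $1,\dots,m$, and write $(p,x)$ for the cell in row $p$ and column $x$. A set of cells is a \emph{chain} if it has no two cells $(p,x)$ and $(p',x')$ with $p<p'$ and $x>x'$. A chain is \emph{horizontal} if it has at most one cell in each column, and \emph{vertical} if it has at most one cell in each row.

Taking $a$ full rows and $b$ full columns covers $am+bz-ab$ cells. The next lemma says that bending the chains cannot recover the $ab$ lost cells. Its proof peels off chains in the manner familiar from Greene--Kleitman theory~\cite{GK}, and then uses the fixed point property of monotone maps.

\begin{lem}\label{lem:grid}
If $b\le m$, then a union of $a$ horizontal chains and $b$ vertical chains has at most $am+bz-ab$ cells.
\end{lem}

\begin{proof}
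If $a\ge z$, then $am+bz-ab=mz+(a-z)(m-b)\ge mz$, and there is nothing to prove. So assume $a<z$.

Let $U$ be the union of the horizontal chains. We claim that there are nondecreasing functions $r_1,\dots,r_a$ from columns to rows, with $r_1(x)<\dots<r_a(x)$ for all $x$, whose graphs cover $U$. Put $U_a=U$. For $j=a,a-1,\dots,1$, define
\begin{align*}
r_j(x)&=\max\bigl(\{j\}\cup\{p:(p,x')\in U_j\text{ for some }x'\le x\}\bigr),\\
U_{j-1}&=U_j\setminus\{(r_j(x),x):1\le x\le m\}.
\end{align*}
Each $r_j$ is nondecreasing, and each cell $(p,x)\in U_{j-1}$ satisfies $p<r_j(x)$. Since also $j-1<r_j(x)$, it follows that $r_{j-1}(x)<r_j(x)$ for all $x$.

Suppose that $U_0$ contains a cell $(p_0,x_0)$. Given $(p_{j-1},x_{j-1})\in U_{j-1}$ with $p_{j-1}\ge j$, we have $r_j(x_{j-1})>p_{j-1}\ge j$. So this maximum is attained by a cell $(p_j,x_j)\in U_j$ with $x_j\le x_{j-1}$ and $p_j>p_{j-1}$. In this way we find $a+1$ cells of $U$ with strictly increasing rows and weakly decreasing columns. No horizontal chain contains two of them, a contradiction. So $U_0$ is empty, which proves the claim.

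Since $b\le m$, the same argument covers the vertical chains by the pairwise disjoint graphs of $b$ nondecreasing functions $c_1,\dots,c_b$ from rows to columns. For all $j$ and $l$, the map $c_l\circ r_j$ is nondecreasing on $\{1,\dots,m\}$, so it has a fixed point $x$. The cell $(r_j(x),x)$ lies on the graphs of both $r_j$ and $c_l$. Different pairs $(j,l)$ give different cells. Hence the $a+b$ graphs together cover at most $am+bz-ab$ cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
We begin with the lower bound. Let $q=3m/2$, and label the outer vertices $v_0,\dots,v_{2q-1}$ in cyclic order. For $0\le j<q$, join $v_j$ to the next $q$ vertices and join $v_{j+q}$ to the next $q-1$ vertices. This gives $q$ edge-disjoint plane double stars that span the outer vertices. The $j$th double star cuts the disk into convex regions. One of these contains $Z$, and it has $v_j$ or $v_{j+q}$ on its boundary. Join all of $Z$ to that vertex. The resulting spanning trees are plane, and they are edge-disjoint because different double stars have different centers.

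For the upper bound, let $\T$ be a family of $t\ge3m/2$ edge-disjoint plane spanning trees. We show that for each $i$,
\begin{equation}\label{eq:excess}
\sum_{T\in\T}\bigl(w_i(T)-m/2\bigr)_+\le19zR.
\end{equation}

By (B2), all points of $X_i$ see $Z$ in the same angular order, and all points of $Z$ see $X_i$ in the same angular order. Moreover, any two points of $Z$ and any two points of $X_i$ span opposite sides of a convex quadrilateral. So we can number both sets in such a way that the edges $px$ and $p'x'$ cross whenever $p<p'$ in $Z$ and $x>x'$ in $X_i$. Identify the edge $px$ with the cell $(p,x)$. The edges of a plane tree between $Z$ and $X_i$ then form a chain.

Let $\W$ be the set of trees in $\T$ with $w_i(T)>m/2$, and let $a=|\W|$. The grid has $mz$ cells, so $a\le2z$. From each $T\in\W$ keep one cell in each column that it meets. This is a horizontal chain with $w_i(T)$ cells.

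Let $\V$ be given by Lemma~\ref{lem:long}, and let $b=|\V|$. By part (i) of that lemma, $\V$ and $\W$ are disjoint. From each tree of $\V$ keep one cell in each row that it meets. By part (ii), this gives $b$ vertical chains with at least $z(b-5R)$ cells in total.

All of these chains are pairwise disjoint, so Lemma~\ref{lem:grid} gives
$$
\sum_{T\in\W}w_i(T)+z(b-5R)\le am+bz-ab.
$$
Therefore
$$
\sum_{T\in\W}\bigl(w_i(T)-m/2\bigr)\le a(m/2-b)+5zR\le2z\cdot7R+5zR,
$$
which is~\eqref{eq:excess}.

Finally, sum Lemma~\ref{lem:short} over $\T$. Only $3m^2/2$ edges have span at most $m/2$, so
$$
t(m-3)-57zR\le3m^2/2.
$$
Dividing by $m$ and using $3t/m\le3(3m+z)/(2m)\le5$, we get $t\le3m/2+57z\sqrt{z/m}+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=3m+z$ with $m$ even and $z=m/40000+O(1)$. Then $z=n/120001+O(1)$ and $57\sqrt{z/m}=0.285+o(1)$. By Theorem~\ref{thm:wheel},
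$$
\tau(n)\le\frac{n-z}2+(0.285+o(1))z=\frac n2-(0.215-o(1))\frac n{120001}.
$$
Since $0.215/120001>10^{-6}$, the theorem follows.
\end{proof}

\section{Convex-Packable Paths}\label{sec:paths}

\subsection{A Sufficient Condition for Convex-Packability}

As in~\cite{NSZ}, we obtain packings from fractional packings. We use the following theorem of Kahn~\cite{Kahn}. For every $k$ and $\gamma>0$ there is $\beta>0$ with this property. If a $k$-uniform hypergraph has a fractional matching of total weight $W$, in which the hyperedges containing any two given vertices have total weight at most $\beta$, then it has a matching of size at least $(1-\gamma)W$.

For $x\in[0,1]$, write $\|x\|=\min\{x,1-x\}$. The \emph{length} of an edge of $\K_n$ is the cyclic distance between its ends.

\begin{lem}\label{lem:random}
Let $G$ be a CGG with $k\ge2$ edges and with vertices $v_0,\dots,v_{h-1}$ in cyclic order. Let $0\le x_0\le\dots\le x_{h-1}\le1$ be random variables. Choose an edge $v_iv_j$ of $G$, with $i<j$, uniformly and independently of these variables. If $\|x_j-x_i\|$ is uniformly distributed on $[0,1/2]$, then $G$ is convex-packable.
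\end{lem}

\begin{proof}
Let $M$ be large and let $N=M+h$. Choose $\theta$ uniformly from $[0,1)$, and put $y_j=\lfloor Mx_j+\theta\rfloor+j$. Then $0\le y_0<\dots<y_{h-1}<N$. Mapping $v_j$ to $y_j$ and applying a uniformly random rotation gives a random copy of $G$ in $\K_N$.

For each edge $v_iv_j$, the hypothesis implies that $x_j-x_i$ has a density. The integer $y_j-y_i-(j-i)$ is obtained from $M(x_j-x_i)$ by unbiased random rounding. Approximating the density in $L^1$ by a continuous function, we see that the distributions of $y_j-y_i$ and $\lceil N(x_j-x_i)\rceil$ are at total variation distance $o(1)$ as $M\to\infty$. So the length of a random edge of our copy is nearly uniform on $\{1,\dots,\lfloor N/2\rfloor\}$. Because of the rotation, the edge itself is within total variation distance $o(1)$ of a uniform edge of $\K_N$.

Give each copy of $G$ weight $\binom N2/k$ times its probability. The \emph{load} $\mu(e)$ of an edge $e$ is the total weight of the copies containing it. We have shown that $\sum_e|\mu(e)-1|=o(N^2)$. If a copy has an edge of load greater than $1$, divide its weight by the largest load among its edges. Now all loads are at most $1$, and the total weight has dropped by at most $\sum_e(\mu(e)-1)_+=o(N^2)$. So, given $\gamma>0$, we can fix $N$ and a fractional packing of $\K_N$ of weight at least $(1-\gamma)\binom N2/k$.

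Place this fractional packing on every $N$-subset of $\K_n$, and divide all weights by $\binom{n-2}{N-2}$. The result is a fractional packing of $\K_n$ of weight at least $(1-\gamma)\binom n2/k$. In it, the copies containing two given edges have total weight $O(1/n)$. For large $n$, Kahn's theorem gives at least $(1-\gamma)^2\binom n2/k$ edge-disjoint copies of $G$.
\end{proof}

Let $u_0u_1\dots u_k$ be a plane path in convex position, and let $e_j=u_{j-1}u_j$. The edge $e_1$ is extremal, since the rest of the path cannot visit both of its sides. Deleting $u_0$ and repeating this argument shows that each set $\{u_0,\dots,u_j\}$ is an interval of the cyclic order. So the path is built by adding each $u_j$ at one end of the current interval.

If $u_j$ is added next to $u_{j-1}$, then $e_j$ is extremal; we regard $u_1$ and $u_k$ as added in this way. Otherwise $e_j$ joins the two ends of $\{u_0,\dots,u_j\}$ and is not extremal, and we call it a \emph{chord}. Writing $E$ for an extremal edge and $C$ for a chord, we encode the path by a word of length $k$. Every word that begins and ends with $E$ occurs.

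\begin{lem}\label{lem:spacing}
Let $G$ be a plane path with $k$ edges, of which $r<k$ are extremal, and let $\lambda=r/(2k)$. Let $c_1,\dots,c_s$ be its chords in order. Suppose there are random variables $y_e$ for the extremal edges, and $\xi_1,\dots,\xi_s\in[0,1]$ for the chords, with the following properties.
\begin{itemize}
\item[(i)] Each $y_e$ is uniform on $[0,\lambda]$, and each $\|\xi_l\|$ is uniform on $[\lambda,1/2]$.
\item[(ii)] Put $\xi_0=0$ and $\xi_{s+1}=1$. For $0\le l\le s$, the difference $\xi_{l+1}-\xi_l$ is at least the sum of $y_e$ over the extremal edges preceded by exactly $l$ chords.
\end{itemize}
Then $G$ is convex-packable.
\end{lem}

\begin{proof}
Build the path on the real line, adding $u_j$ at distance $\delta_j$ beyond the appropriate end of the current interval. The ends of $e_j$ are then at distance $\delta_j$ if $e_j$ is extremal, and at distance $\delta_1+\dots+\delta_j$ if $e_j$ is a chord. By (ii), we can choose all $\delta_j\ge0$, with sum at most $1$, so that these distances are the numbers $y_e$ and $\xi_l$. Translate the points into $[0,1]$. A random edge is extremal with probability $2\lambda$, so (i) gives the hypothesis of Lemma~\ref{lem:random}.
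\end{proof}

\subsection{Proof of Theorem~\ref{thm:paths}}

The bound $f(k)\le2\sqrt k$ is proved in~\cite{CNVW}. We prove the other three bounds. Let $u$ be uniform on $(0,1)$.

\begin{proof}[Lower bound on $f$]
Let $r$ be the largest even integer with $r^2+2r\le4k$. Then $2\sqrt k-3\le r<k$. Consider the path with word $E^{r/2}C^{k-r}E^{r/2}$, and let $\lambda=r/(2k)$. Put $y_e=u\lambda$ on the first $r/2$ edges, $y_e=(1-u)\lambda$ on the last $r/2$ edges, and $\xi_l=\lambda+u(1-2\lambda)$ for every chord.

Condition (i) of Lemma~\ref{lem:spacing} holds. Condition (ii) requires
$$
ur\lambda/2\le\lambda+u(1-2\lambda),
$$
together with the same inequality for $1-u$ in place of $u$. This inequality is linear in $u$ and holds at $u=0$. At $u=1$ it is equivalent to $r^2+2r\le4k$. So the path is convex-packable.
\end{proof}

\begin{proof}[Lower bound on $g$]
We show that every plane path with $k$ edges and $r$ extremal edges is convex-packable when $2r^2+r\le k$. This implies $g(k)\ge\sqrt{k/2}-1$.

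For $\alpha\in[0,1]$, define
$$
Q(\alpha)=
\begin{cases}
\dfrac u{2\alpha}&\text{if }u\le\alpha,\\[8pt]
1-\dfrac{1-u}{2(1-\alpha)}&\text{if }u\ge\alpha.
\end{cases}
$$
For each fixed $\alpha$, the variable $\|Q(\alpha)\|$ is uniform on $[0,1/2]$. Let $v=2\|u\|$, which is uniform on $[0,1]$. For fixed $u$, the function $Q$ is continuous in $\alpha$. Its derivative is $-u/(2\alpha^2)$ for $\alpha>u$ and $-(1-u)/(2(1-\alpha)^2)$ for $\alpha<u$. Both are at most $-v/4$.

Let $\lambda=r/(2k)$, and for $0\le a\le r$ let
$$
F(a)=\lambda+(1-2\lambda)\,Q(1-a/r).
$$
Then $F(a)\in[0,1]$, and $\|F(a)\|$ is uniform on $[\lambda,1/2]$. Also,
$$
F(a+1)-F(a)\ge\frac{(1-2\lambda)v}{4r}\ge\lambda v,
$$
where the last inequality follows from $2r^2+r\le k$. Put $y_e=\lambda v$ for every extremal edge. Put $\xi_l=F(a_l)$, where $a_l$ is the number of extremal edges preceding the chord $c_l$. Both conditions of Lemma~\ref{lem:spacing} hold.
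\end{proof}

\begin{proof}[Upper bound on $g$]
A set of edges of a CGG is \emph{convex} if, for each of its edges, the others all lie on one side of that edge. We use~\cite[Lemma~5]{CNVW}: every convex-packable CGG with $k$ edges has a nonnegative edge weighting in which each set $S$ of edges has weight at least $|S|^2/(4k)$ and each convex set has weight at most $1$.

Let $s=\lfloor\sqrt{2k}\rfloor+1$, and consider the path with word $EC^aE^sC^bE$, where $a+b=k-s-2$ and $|a-b|\le1$. It has $s+2\le\sqrt{2k}+3$ extremal edges. Call its first $a+1$ edges and its last $b+1$ edges the two \emph{arms}. Each arm has at most $h=\lceil(k-s)/2\rceil$ edges, and $2\le h\le k/2-1$ because $k\ge8$.

Suppose that this path has a weighting as above. The $s$ middle edges have total weight $\mu\ge s^2/(4k)>1/2$. Together with any one edge from each arm, they form a convex set. Pairing up the edges of the two arms, we find that the whole path has weight at most
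$$
\mu+h(1-\mu)=1+(h-1)(1-\mu)<\frac{h+1}2\le\frac k4.
$$
But the whole path must have weight at least $k/4$. So it is not convex-packable.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

We end with three questions that our methods leave open.

\begin{enumerate}
\item Together with~\cite{BG}, Theorem~\ref{thm:main} gives $1/3-o(1)\le\tau(n)/n\le1/2-10^{-6}$ for large $n$. We have not optimized the upper bound, and we have not improved the lower bound. Is $\tau(n)\ge(1/3+\varepsilon)n$ for some $\varepsilon>0$ and all large $n$?

\item For spanning trees, we have shown that some drawings of $K_n$ are asymptotically harder to pack than the convex one. Cranston et al.~\cite{CNVW} asked whether this can happen for the plane drawings of a fixed graph, in particular for certain triangulated polygons. Our proof needs trees of linear size, so it does not decide this.

\item Does $g(k)/\sqrt k$ converge? By Theorem~\ref{thm:paths}, its limit would lie between $1/\sqrt2$ and $\sqrt2$.
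\end{enumerate}

\end{document}
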